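\documentclass[11pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\nn}{\mathbb{N}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\hd}{\dim_H}
\newcommand{\pd}{\dim_P}
\newcommand{\lpd}{\operatorname{\underline{dim}}_P}
\newcommand{\lbd}{\operatorname{\underline{dim}}_B}
\newcommand{\ubd}{\operatorname{\overline{dim}}_B}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{On packing dimensions and a problem of Erd\H{o}s and Volkmann}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Edgar and Miller, and independently Bourgain, showed that a Borel subring of $\rr$ has Hausdorff dimension $0$ or $1$. We prove that this fails for packing dimension: every value in $[0,1]$ is attained by a $\sigma$-compact real closed field. For lower packing dimension, the dichotomy does hold. We also show, with no measurability assumption, that a subring $A$ of positive Hausdorff dimension has packing dimension $1$ and satisfies $\hd(A\times A)=1+\hd A$.
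\end{abstract}

\maketitle

\section{Introduction and statements of results}

\subsection{Introduction}
Let us first set up the notation. Logarithms are to base $2$. We write $[x]_n$ for the half-open dyadic cube of side $2^{-n}$ (of \emph{generation} $n$) containing $x\in\rr^d$, and $N_n(E)$ for the number of such cubes that meet a bounded set $E$. The upper and lower box dimensions of $E$ are
\[
\ubd E=\limsup_{n\to\infty}\frac{\log N_n(E)}{n},\qquad
\lbd E=\liminf_{n\to\infty}\frac{\log N_n(E)}{n}.
\]
Their countably stable versions are the \emph{packing dimension} and the \emph{lower packing dimension},
\[
\pd E=\inf\sup_i\ubd E_i,\qquad \lpd E=\inf\sup_i\lbd E_i,
\]
where the infima run over all countable covers of $E$ by bounded sets $E_i$. The first is the critical exponent of the packing measures. The second is also called the lower modified box dimension; see \cite[Chapter 3]{Fal}.

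If the lower limit is taken only along an infinite set $S\subset\nn$, we obtain quantities $\lbd^S$ and $\lpd^S$. Writing $\hd$ for Hausdorff dimension, we have
\[
\hd E\le\lpd E\le\lpd^S E\le\pd E .
\]
None of these dimensions increases under Lipschitz maps, and the box dimensions do not change on passing to the closure.

In 1966, Erd\H{o}s and Volkmann \cite{EV} constructed Borel additive subgroups of $\rr$ of every Hausdorff dimension in $[0,1]$, and raised the same problem for rings and fields. There are also Borel subgroups of every packing dimension, see \cite{EK}. The ring problem became one of the sources of discretized sum-product theory \cite{KT,Bo}. For Hausdorff dimension, the answer is as follows. (Subrings are not required to contain $1$.)

\begin{thm}[\cite{EM,Ma}]\label{known}
\mbox{}
\begin{enumerate}[(a)]
\item Every proper analytic subring of $\rr$ has Hausdorff dimension $0$.
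\item Under the continuum hypothesis, every number in $[0,1]$ is the Hausdorff dimension of a subfield of $\rr$.
\end{enumerate}
\end{thm}

Part (a) is due to Edgar and Miller, and Bourgain \cite{Bo} proved independently that a Borel subring has dimension $0$ or $1$. Part (b) is due to Mauldin, who completed an argument of Davies; see also \cite{W2} for coanalytic examples. Recently Y.~Wang \cite{W1} used Furstenberg set estimates to show that a subring closed under interleaving of binary digits has Hausdorff dimension $0$ or $1$.

These results give no information on the packing dimensions of a proper analytic subring. The argument of Edgar and Miller needs the dimension of $A^k$ to grow linearly in $k$, together with Marstrand's projection theorem, while that of Bourgain needs a non-concentration condition. Positive packing dimension provides none of these. As far as we know, the ring problem has remained open for both packing dimensions, and the aim of this note is to solve it.

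\subsection{Results}
We start with packing dimension, for which there is no restriction at all.

\begin{thm}\label{pack}
For each $\beta\in[0,1]$ there is a $\sigma$-compact real closed field $F\subset\rr$ with $\lpd F=0$ and $\pd F=\beta$. If $E\subset\rr$ is analytic and $\pd E>\beta>0$, then $F$ can be chosen so that $F\cap E$ contains a compact set of packing dimension $\beta$.
\end{thm}

Lower packing dimension behaves in the opposite way.

\begin{thm}\label{lower}
If $A$ is an analytic subring of $\rr$, then $\lpd A\in\{0,1\}$. The value $1$ is attained by a $\sigma$-compact real closed field of Hausdorff dimension $0$.
\end{thm}

The fields in Theorem \ref{pack} are generated by sets whose different parts are large at different scales. The next result shows that this cannot be avoided. A ring that is large along a single sequence of scales, however sparse, has full packing dimension.

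\begin{thm}\label{scales}
Let $A$ be an analytic subring of $\rr$. If $\lpd^S A>0$ for some infinite set $S\subset\nn$, then $\pd A=1$.
\end{thm}

Our last theorem concerns \emph{arbitrary} subrings, such as those in Theorem \ref{known}(b).

\begin{thm}\label{general}
Let $A$ be any subring of $\rr$ with $\hd A>0$. Then $\hd(A\times A)=1+\hd A$, and $\pd A=1$.
\end{thm}

In particular, no subring has equal Hausdorff and packing dimensions strictly between $0$ and $1$. Also, the zero-one law for Hausdorff dimension holds whenever $\hd(A\times A)\le2\hd A$, which is the type of inequality that interleaving provides. Combining these results with Theorem \ref{known} gives a complete list of the possible dimensions.

\begin{cor}
\mbox{}
\begin{enumerate}[(a)]
\item The values of $(\hd A,\lpd A,\pd A)$ on proper analytic subrings are exactly $(0,1,1)$ and $(0,0,\beta)$, $\beta\in[0,1]$.
\item For any subring, $(\hd A,\pd A)$ has the form $(0,\beta)$ or $(\alpha,1)$. Under the continuum hypothesis, all such pairs in $[0,1]^2$ occur.
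\end{enumerate}
\end{cor}

The main idea behind Theorems \ref{pack}--\ref{scales} comes from the work of Garcia and Shmerkin \cite{GS} on Besicovitch's theorem, which in turn builds on Haase \cite{Ha}. One passes to a complete space in which every open set is large, and Baire's theorem then shows that meagre sets cannot account for its packing size. We apply this to Cartesian powers, where the diagonals are nowhere dense.

Sets that are large on disjoint ranges of scales are a classical source of examples, see \cite{Tr,SS}. Here they will be parts of a single compact set. The positive results also use the discretized Furstenberg set theorem of Ren and H.~Wang \cite{RW}.

The proofs occupy Section \ref{sec:proofs}. Section \ref{sec:remarks} contains some further consequences and a question.

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Theorem \ref{pack}}
A \emph{portion} of a set is a nonempty intersection of it with an open ball. If a compact set $K$ is covered by countably many sets, then by Baire's theorem the closure of one of them contains a portion of $K$. Hence, as in \cite{GS},
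\begin{equation}\label{category}
\text{if $\ubd V\ge\beta$ for every portion $V$ of $K$, then $\pd K\ge\beta$,}
\end{equation}
and the same holds for $\lbd$ and $\lpd$.

For a compact set $K\subset\rr$, let $F(K)$ be the real closed field of all reals that are algebraic over $\qq(K)$.

\begin{lem}\label{field}
The field $F(K)$ is a countable union of Lipschitz images of compact subsets of the powers $K^k$, $k\ge0$.
\end{lem}

\begin{proof}
Let $u\in F(K)$, and choose algebraically independent $x_1,\dots,x_k\in K$ over which $u$ is algebraic. Clearing denominators in the minimal polynomial of $u$, we get $P\in\zz[X_1,\dots,X_k,U]$ with $P(x,u)=0\ne\partial_UP(x,u)$. Conversely, these two conditions with $x\in K^k$ imply that $u\in F(K)$. There are countably many $P$. For each of them, the implicit function theorem shows that $\{P=0\neq\partial_UP\}$ is a countable union of graphs of smooth functions over closed boxes.
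\end{proof}

\begin{lem}\label{powers}
Let $\beta>0$, and let $C\subset\rr^d$ be a nonempty compact set all of whose portions have upper box dimension at least $\beta$. Then there is a compact set $K\subset C$ such that
\[
\lbd K^k=0\quad\text{and}\quad\pd K^k=\beta\qquad\text{for all }k\ge1.
\]
\end{lem}

\begin{proof}
\textbf{First step. Construction of $K$.} Fix numbers $\beta_n\in(0,\beta)$ tending to $\beta$. We define finite sets $Z_0\subset Z_1\subset\dots\subset C$, starting with a singleton, and integers $m_1<m_2<\cdots$.

At stage $n$ we select a point $z_n\in Z_{n-1}$. We arrange the selections so that each point of $\bigcup_nZ_n$ is selected infinitely often. Choose $m_n\ge\#Z_{n-1}$ so large that $2^{\beta_nm_n}>3^d$, and let $C_n$ be the intersection of $C$ with the open ball of center $z_n$ and radius $2^{-m_n}$. Then $N_{m_n}(C_n)<2^{\beta_nm_n}$. Since $\ubd C_n>\beta_n$, there is a least $l_n>m_n$ with $N_{l_n}(C_n)\ge2^{\beta_nl_n}$.

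Let $Y_n\subset C_n$ consist of one point from each cube of generation $l_n$ that meets $C_n$. By the minimality of $l_n$,
\begin{equation}\label{cluster}
N_m(Y_n)\le2^d\,2^{\beta m}\qquad\text{for all }m\ge m_n .
\end{equation}
Put $Z_n=Z_{n-1}\cup Y_n$, and let $K$ be the closure of $\bigcup_nZ_n$. Note that $K$ lies within distance $2^{1-m_n}$ of $Z_{n-1}$. Thus $N_{m_n}(K)=O(m_n)$, which gives $\lbd K^k=0$.

\textbf{Second step. The lower bound.} Every portion of $K$ contains $Y_n$ for infinitely many $n$, and $N_{l_n}(Y_n)\ge2^{\beta_nl_n}$. By \eqref{category}, $\pd K^k\ge\pd K\ge\beta$.

\textbf{Third step. The upper bound.} Let $K_1,\dots,K_k$ be pairwise disjoint compact subsets of $K$, and let $m_n\le m<m_{n+1}$. The set $K$ lies within distance $2^{-m}$ of $Z_{n-1}\cup Y_n$. The $2^{-m}$-neighborhood of $Y_n$ has diameter at most $2^{2-m_n}$, so for large $n$ it meets at most one of the $K_i$. For that index, \eqref{cluster} gives $N_m(K_i)=O(m+2^{\beta m})$, and for the others $N_m(K_i)=O(m)$. Therefore
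\[
\ubd(K_1\times\dots\times K_k)\le\beta .
\]
The set of points of $K^k$ with pairwise distinct entries is a countable union of such products. The rest of $K^k$ is a finite union of Lipschitz images of $K^{k-1}$. By induction on $k$, we conclude that $\pd K^k\le\beta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pack}]
For $\beta=0$, take the real algebraic numbers. For $\beta>0$, apply Lemma \ref{powers} to $C=[0,1]$ and let $F=F(K)$. By Lemma \ref{field}, $F$ is $\sigma$-compact, $\lpd F=0$ and $\pd F\le\beta$. Equality holds because $K\subset F$.

If $E$ is analytic and $\pd E>\beta$, then by the theorem of Joyce and Preiss \cite{JP} it has a compact subset of positive and finite $\beta$-dimensional packing measure. Let $C$ be the support of the restriction of that measure to this subset. All portions of $C$ have positive measure, hence upper box dimension at least $\beta$, and we use this $C$ in place of $[0,1]$.
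\end{proof}

\subsection{Proof of Theorem \ref{lower}}
From now on we use freely that an uncountable subring $A$ is dense. It is thus covered by countably many translates of $A\cap J$, for any interval $J$, and the two sets have the same countably stable dimensions.

The following version of the category argument is modelled on \cite{Ha,GS}.

\begin{lem}\label{baire}
Let $A\subset\rr$ be bounded and analytic, let $f:\rr^k\to\rr$ be continuous, and let $S,S'\subset\nn$ be infinite. Suppose that $\lpd^SA>\sigma$ and $\lpd^{S'}f(A^k)<\tau$. Then there are sets $K_1,\dots,K_k\subset A$ such that
\[
\lbd^SK_i>\sigma\ \text{ for all }i,\qquad \lbd^{S'}f(K_1\times\dots\times K_k)<\tau .
\]
\end{lem}

\begin{proof}
Let $\varphi:\nn^\nn\to A$ be continuous and onto. Remove from $\nn^\nn$ every cylinder $U$ with $\lpd^S\varphi(U)\le\sigma$, and call the remaining closed set $X$. By countable stability, $X$ is nonempty and $\lpd^S\varphi(V)>\sigma$ for every nonempty relatively open set $V\subset X$.

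Cover $f(A^k)$ by countably many compact sets $C_j$ with $\lbd^{S'}C_j<\tau$. Their preimages under $f\circ(\varphi\times\dots\times\varphi)$ are closed and cover the complete space $X^k$. One of them therefore contains a nonempty open box $V_1\times\dots\times V_k$, and we take $K_i=\varphi(V_i)$.
\end{proof}

Call a nonempty family of dyadic cubes of generation $m$ an \emph{$(s,\eta)$-family} if each dyadic cube of generation $i\le m$ contains a proportion at most $2^{\eta m-si}$ of its members. For $s\in(0,1]$ and $t\in(0,2]$, put
\[
\gamma(s,t)=\min\{t,(s+t)/2,1\}.
\]

\begin{thm}[{\cite[Theorem 4.1]{RW}}]\label{rw}
Given $s,t$ and $\eps>0$, there is $\eta>0$ such that the following holds for large $m$. Let $\mathcal P$ be a $(t,\eta)$-family of squares of generation $m$ in $[0,1)^2$. For each $Q\in\mathcal P$, let $\mathcal T(Q)$ be an $(s,\eta)$-family of between $M$ and $2M$ squares of generation $m$, each containing a point $(x,z_1+xz_2)$ with $x\in[0,1)$ and $(z_1,z_2)\in Q$. Then
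\[
\#\bigcup_{Q\in\mathcal P}\mathcal T(Q)\ge2^{(\gamma(s,t)-\eps)m}M .
\]
\end{thm}

In \cite{RW}, the members of $\mathcal T(Q)$ are viewed as tubes meeting $Q$, by point-line duality.

We need a probabilistic form of this theorem. All our random variables take finitely many values. Let $I(U\mid W)$ be the random variable $-\log\Pr(U=u\mid W=w)$, evaluated at the observed values $u,w$. It is nonnegative and obeys the chain rule
\[
I(U,V\mid W)=I(U\mid W)+I(V\mid U,W).
\]
By Markov's inequality, each of the following bounds fails with probability at most $2^{-\lambda}$:
\begin{align}
I(U\mid V,W)&\le I(U\mid W)+\lambda,\label{cond}\\
I(U\mid W)&\le\log L+\lambda.\label{range}
\end{align}
In \eqref{range} we assume that $U$ takes at most $L$ values once $W$ is fixed.

\begin{lem}\label{info}
Given $s,t$ and $\eps>0$, there is $\eta\in(0,1)$ such that the following holds for large $m$. Let $z=(z_1,z_2)\in[0,1)^2$, $x\in[0,1)$ and $W$ be random variables. Outside an event of probability $m^{-3}$, if
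\[
I([z]_i\mid W)\ge ti-\eta m\quad\text{and}\quad I([x]_i\mid[z]_m,W)\ge si-\eta m\quad\text{for all }i\le m,
\]
then
\[
I([x]_m,[z_1+xz_2]_m\mid W)\ge I([x]_m\mid[z]_m,W)+(\gamma(s,t)-\eps)m .
\]
\end{lem}

\begin{proof}
Let $2\eta$ be given by Theorem \ref{rw} for $\eps/2$, and write $\gamma=\gamma(s,t)$. Suppose that, with probability greater than $m^{-3}$, the hypotheses hold and the conclusion fails.

By \eqref{range}, we may discard the outcomes where $I([z]_m\mid W)$ or $I([x]_m\mid[z]_m,W)$ exceeds $3m$. Pigeonholing, we find a value $w$ and a set $B$ of the remaining outcomes such that $\Pr(B\mid W=w)\ge m^{-6}$, and such that these two quantities have constant integer parts $k_0$ and $k_1$ on $B$. We condition on $W=w$ for the rest of the proof.

Let $\mathcal P$ consist of the squares $Q$ with $\Pr(B\mid[z]_m=Q)\ge m^{-6}/2$. Their total probability is at least $m^{-6}/2$, and each has probability in $(2^{-k_0-1},2^{-k_0}]$. A square of generation $i$ containing one of them has probability at most $2^{\eta m-ti}$. Hence it contains a proportion at most $4m^62^{\eta m-ti}$ of $\mathcal P$.

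For $Q\in\mathcal P$, consider the values of $[x]_m$ that occur on $B\cap\{[z]_m=Q\}$. In the same way, there are at least $m^{-6}2^{k_1-1}$ of them, and they form an $(s,2\eta)$-family. For each of them select one square $[x]_m\times[z_1+xz_2]_m$ occurring on that event, and let $\mathcal T(Q)$ be the family of selected squares. After keeping a proportion at least $1/(m+1)$ of $\mathcal P$, we may assume that $M\le\#\mathcal T(Q)\le2M$ for all $Q$, where $M\ge m^{-6}2^{k_1-2}$. The family $\mathcal P$ is then still a $(t,2\eta)$-family.

The conclusion fails on $B$, so each selected square has probability at least $2^{-k_1-1-(\gamma-\eps)m}$. There are thus at most $8m^62^{(\gamma-\eps)m}M$ of them in all, contrary to Theorem \ref{rw}.
\end{proof}

Sets of large box dimension need not be non-concentrated. The point of the next lemma is that sums of several such sets are.

\begin{lem}\label{growth}
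Given $\sigma\in(0,1)$ and $\eps>0$, there is $q\in\nn$ with the following property. Let $S,S'\subset\nn$ be infinite, with $[n/2q,n]\cap\nn\subset S$ for all $n\in S'$. If $A$ is an analytic subring and $\lpd^SA>\sigma$, then
\[
\lpd^{S'}A\ge\min\{3\sigma/2,1\}-\eps .
\]
\end{lem}

\begin{proof}
Let $\eta$ be given by Lemma \ref{info} for $\sigma$, $2\sigma$ and $\eps/2$, and take $q>3/\eta$. Write $\gamma=\gamma(\sigma,2\sigma)=\min\{3\sigma/2,1\}$. Let $K_{ij}\subset A\cap[0,1/q)$, for $1\le i\le3$ and $1\le j\le q$, be any sets with $\lbd^SK_{ij}>\sigma$, and put $\Sigma_i=\sum_jK_{ij}$. By Lemma \ref{baire}, it suffices to prove that
\[
\lbd^{S'}(\Sigma_1+\Sigma_2\Sigma_3)\ge\gamma-\eps .
\]

Fix a large $n\in S'$ and let $m_j=\lfloor jn/q\rfloor\in S$. Let $y_{ij}$ be independent random variables, with $y_{ij}$ uniform on a subset of $K_{ij}$ that has one point in each interval of generation $m_j$ meeting $K_{ij}$. Put $y_i=\sum_jy_{ij}$.

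Let $J$ be a dyadic interval of generation $m\ge m_j$. Conditioning on all the summands other than $y_{ij}$, we see that $\Pr(y_i\in J)\le2^{1-\sigma m_j}$. Hence
\[
I([y_i]_m)\ge\sigma m-n/q-2\qquad\text{for all }m\le n .
\]
So the hypotheses of Lemma \ref{info} hold at generation $n$, with $z=(y_1,y_3)$, $x=y_2$ and $W$ constant. Since $x$ and $z$ are independent, the lemma and the chain rule give
\[
I([y_1+y_2y_3]_n\mid[y_2]_n)\ge(\gamma-\eps/2)n
\]
with probability at least $1-n^{-3}$. Now \eqref{range}, with $\lambda=1$, shows that $\log N_n(\Sigma_1+\Sigma_2\Sigma_3)\ge(\gamma-\eps/2)n-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
Suppose that $\beta=\lpd A>0$. Lemma \ref{growth} with $S=S'=\nn$ gives $\beta\ge\min\{3\beta/2,1\}$, whence $\beta=1$.

For the example, call $M\subset\{2,3,\dots\}$ \emph{sparse} if $m'\ge m^2$ whenever $m<m'$ belong to $M$. Let $K$ consist of all numbers $\sum_{i\in D}4^{-i}$, where $D\subset\bigcup_{m\in M}[m,2m]$ for some sparse $M$. The admissible pairs $(D,M)$ form a compact set, so $K$ is compact.

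Given a portion of $K$ and a point in it, truncate $D$ and $M$ at a large integer $p$. For any $m\ge p^2$ we may then add an arbitrary subset of $[m,2m]$ to $D$ without leaving the portion. Thus every portion has lower box dimension at least $1/4$, and $\lpd K\ge1/4$ by \eqref{category}. By the first part, $\lpd F(K)=1$.

Now fix $k$ and an integer $L\ge3$. A sparse set has $O(\log i)$ elements below $L^i$, and an interval $[m,2m]$ meets at most two of the blocks $(L^i,L^{i+1}]$. So for any $k$ points of $K$, infinitely many of these blocks miss all the corresponding sets $D$. For such $i$, the $k$-tuple lies within $O(4^{-L^{i+1}})$ of one of $2^{kL^i}$ fixed points. Hence $\hd K^k\le k/2L$. Letting $L\to\infty$ and using Lemma \ref{field}, we get $\hd F(K)=0$.
\end{proof}

\subsection{Proof of Theorem \ref{scales}}
We write $\ell E$ for the $\ell$-fold sumset of $E$. We will use the Pl\"unnecke--Ruzsa inequality \cite[Chapter 6]{TV}: if $T,D\subset\zz$ are finite and nonempty and $\#(T+D)\le L\,\#T$, then $\#(\ell D-\ell D)\le L^{2\ell}\,\#T$. For integers $a\le b$, let
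\[
S[a,b]=\nn\cap\bigcup_{n\in S}[an,bn].
\]

\begin{proof}[Proof of Theorem \ref{scales}]
Fix $\beta>0$ with $\lpd^SA>\beta$. We first use multiplication to spread this bound to long ranges of scales, by showing that
\begin{equation}\label{spread}
\lpd^{S[12,b]}A\ge\beta/8\qquad\text{for all }b\ge12 .
\end{equation}
Choose integers $j\ge4b/\beta$, $\ell=b2^j$, and $q\ge2$ with $2\ell/(q-1)<\beta/100$. Let $K_{il}\subset A\cap[1,2]$, for $1\le i\le q$ and $0\le l\le j$, be any sets with $\lbd^SK_{il}>\beta$. Consider the product sets $E_i=K_{i0}K_{i1}\cdots K_{ij}$. By Lemma \ref{baire}, it is enough to prove that
\begin{equation}\label{goal}
N_m(E_1+\dots+E_q)\ge2^{\beta m/8}
\end{equation}
whenever $n\in S$ is large and $12n\le m\le bn$.

\textbf{First step. The sets $\ell E_i-\ell E_i$ are large.} Fix $i$ and omit it from the notation. Each $K_l$ contains a $2^{-n}$-separated set $Y_l$ with at least $2^{\beta n-1}$ points. In particular, there is $d_l\in K_l-K_l$ with $2^{-n}\le d_l\le2^{-\beta n/2}$. Fix $x_l\in K_l$ and put
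\[
\lambda_l=d_1\cdots d_l\,x_{l+1}\cdots x_j\qquad(0\le l\le j).
\]
Then $\lambda_0\ge1$, $\lambda_j\le2^{-bn}$ and $\lambda_l\ge2^{-n-1}\lambda_{l-1}$. Let $U=\lfloor m/3n\rfloor-1$, so that $m/6n\le U\le b$. For each $1\le u\le U$ there is $l(u)\ge1$ with
\[
2^{-3un-n-1}\le\lambda_{l(u)}\le2^{-3un}.
\]

Consider the sums $\sum_{u=1}^U\lambda_{l(u)}y_u$ with $y_u\in Y_0$. Expanding the differences $d_l$ shows that they belong to $\ell E-\ell E$. If two choices of $(y_u)$ first differ at index $u$, then the sums differ by at least
\[
2^{-3un-2n-1}-2\cdot2^{-3(u+1)n}\ge2^{-3(u+1)n}\ge2^{-m}.
\]
Therefore $N_m(\ell E-\ell E)\ge2^{(\beta n-1)U}\ge2^{\beta m/7}$.

\textbf{Second step. Passing to different summands.} Let $D_i=\{\lfloor2^me\rfloor:e\in E_i\}$ and $T_i=D_1+\dots+D_i$. We have $\#T_q\le C2^m$, with $C$ independent of $m$ and $n$. So for some $i\ge2$,
\[
\#(T_{i-1}+D_i)\le(C2^m)^{1/(q-1)}\,\#T_{i-1}.
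\]
The Pl\"unnecke--Ruzsa inequality yields $\#(\ell D_i-\ell D_i)\le(C2^m)^{\beta/100}\,\#T_q$. Up to constant factors, $\#(\ell D_i-\ell D_i)$ equals $N_m(\ell E_i-\ell E_i)$ and $\#T_q$ equals $N_m(E_1+\dots+E_q)$. As $1/7-1/100>1/8$, the first step gives \eqref{goal}, and hence \eqref{spread}.

\textbf{Third step. Iteration.} Call $\sigma\in(0,1)$ \emph{admissible} if there is $a$ such that $\lpd^{S[a,b]}A>\sigma$ for all $b\ge a$. By \eqref{spread}, $\beta/9$ is admissible. If $\sigma$ is admissible, then so is every positive number below $\min\{3\sigma/2,1\}$. This follows from Lemma \ref{growth}, applied to the sets $S[a,b]$ and $S[2qa,b]$. Hence all $\sigma<1$ are admissible, and $\pd A=1$.
\end{proof}

\subsection{Proof of Theorem \ref{general}}
For an arbitrary set there are no product measures or Baire arguments to work with. We can only choose the variables of a polynomial one after another, and later variables may depend on earlier ones. We overcome this by using the same few variables in many polynomials, since they cannot be strongly correlated with all of them.

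Two standard facts will be needed. First, if $\hd E<d$, then there are families $\mathcal C_n$ of at most $2^{dn}$ dyadic cubes of generation $n$ such that each point of $E$ lies in $\bigcup\mathcal C_n$ for infinitely many $n$. The second is the finite form of Frostman's lemma, which holds for arbitrary sets. If $E\subset[0,1)$ has $\sigma$-dimensional dyadic Hausdorff content at least $\kappa$, then it carries an atomic probability measure with at most one atom in each interval of generation $n$, which gives mass at most $\kappa^{-1}2^{-\sigma m}$ to each interval of generation $m\le n$.

\begin{proof}[Proof of Theorem \ref{general}]
Fix $0<\sigma<\hd A$ and $0<\eps<1$. Put $\rho_l=\min\{\sigma+l\sigma/2,1\}$, and let $k$ be least with $\rho_k=1$. Note that $\gamma(\sigma,2\rho_{l-1})=\rho_l$. The set $A_0=A\cap[0,2^{-k})$ has $\sigma$-dimensional content $c>0$.

Set $\eta_k=\eps$, and define $\eta_{k-1},\dots,\eta_0$ by $\eta_{l-1}=\eta_l\eta_l'/4$. Here $\eta_l'$ is given by Lemma \ref{info} for $\sigma$, $2\rho_{l-1}$ and $\eta_l/2$. Fix an integer $r\ge2k/(\eps\eta_0)$. In the first two steps we prove that
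\begin{equation}\label{power}
\hd A^r\ge(1-\eps)^2r .
\end{equation}

\textbf{First step. Choice of a scale and of random variables.} Let $d>\hd A^r$, and let $\mathcal C_n$ be corresponding families of cubes. Take variables $a_1,\dots,a_{2^kr},x_1,\dots,x_k$, in this order, and define
\[
p^0_i=a_i,\qquad p^l_i=p^{l-1}_{2i-1}+x_l\,p^{l-1}_{2i}\qquad(1\le l\le k,\ 1\le i\le2^{k-l}r).
\]
If the variables lie in $A_0$, then $0\le p^l_i<1$, and $p=(p^k_1,\dots,p^k_r)$ lies in $A^r$.

Let $n_0\ge2$. Whenever $A_0$ is covered by sets indexed by $n\ge n_0$, the $n$-th set has content at least $cn^{-2}$ for some $n$. Apply this to the last variable, with the others fixed, then to the one before it, and so on. We obtain $n\ge n_0$ with the following property. The variables can be chosen in order, each from a subset of $A_0$ of content at least $cn^{-2}$ depending on the previous choices, so that $p\in\bigcup\mathcal C_n$ always holds.

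Make each choice at random according to Frostman's lemma, and then round all the variables down to multiples of $2^{-n}$. Now $[p]_n$ takes $O(2^{dn})$ values. If $n_0$ is large, each variable $v$ satisfies
\begin{equation}\label{frost}
I([v]_m\mid\text{all variables preceding }v)\ge\sigma m-\sqrt n\qquad(m\le n).
\end{equation}
Below we use \eqref{cond} and \eqref{range} $O(n^2)$ times with $\lambda=\sqrt n$, and Lemma \ref{info} $O(n)$ times at generations $m\ge\eta_0n$. So for large $n$ there is an outcome at which all these estimates hold, and we work at such an outcome.

\textbf{Second step. Growth of information.} Let
\[
W^l_i=(x_1,\dots,x_l,a_1,\dots,a_{2^l(i-1)}),
\]
so that $p^l_i$ is a function of $W^l_{i+1}$. For $l\ge1$, put
\[
\Delta^l_i=I(x_l\mid W^{l-1}_{2i-1})-I(x_l\mid W^{l-1}_{2i+1}).
\]
By \eqref{cond}, $\Delta^l_i\ge-\sqrt n$. The sum over $i$ telescopes, and is at most $n+\sqrt n$ by \eqref{range}. So for each $l$, at most $2/\eta_0$ indices $i$ have $\Delta^l_i>\eta_0n$.

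Call $(l,i)$ \emph{good} if $l=0$, or if $\Delta^l_i\le\eta_0n$ and both $(l-1,2i-1)$ and $(l-1,2i)$ are good. All but at most $2k/\eta_0\le\eps r$ of the pairs $(k,i)$ are good. We claim that every good pair satisfies
\begin{equation}\label{claim}
I([p^l_i]_m\mid W^l_i)\ge\rho_lm-\eta_ln\qquad(m\le n).
\end{equation}

For $l=0$ this follows from \eqref{frost}. Let $l\ge1$, and assume that $m\ge\eta_ln$, as otherwise there is nothing to prove. Write
\[
z=(p^{l-1}_{2i-1},p^{l-1}_{2i}),\quad x=x_l,\quad y=p^l_i,\quad W=W^{l-1}_{2i-1},\quad W'=W^{l-1}_{2i+1}.
\]
The chain rule, \eqref{cond}, \eqref{frost} and the induction hypothesis give, for $h\le m$,
\[
I([z]_h\mid W)\ge2\rho_{l-1}h-3\eta_{l-1}n,\qquad I([x]_h\mid[z]_m,W)\ge\sigma h-2\sqrt n .
\]
Since $3\eta_{l-1}n\le\eta_l'm$, Lemma \ref{info} applies. As $W'$ determines $z$ and $W$, the lemma and \eqref{cond} yield
\[
I([x]_m,[y]_m\mid W)\ge I([x]_m\mid W')+\rho_lm-\eta_ln/2-\sqrt n .
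\]
Given $[x]_m$ and $W'$, the interval $[y]_m$ takes at most two values. So, by \eqref{cond}, the chain rule and \eqref{range},
\[
I(x\mid[x]_m,[y]_m,W)\ge I(x\mid[x]_m,W')-3\sqrt n .
\]
Adding the last two inequalities and subtracting $I(x\mid W)$, we get
\[
I([y]_m\mid x,W)\ge\rho_lm-\eta_ln/2-\Delta^l_i-4\sqrt n .
\]
This proves \eqref{claim}, because $(x,W)=W^l_i$ and $\Delta^l_i\le\eta_0n\le\eta_ln/4$.

Finally, by \eqref{range}, the chain rule, \eqref{cond} and \eqref{claim},
\[
dn+2\sqrt n\ge I([p]_n)\ge\sum_{i=1}^rI([p^k_i]_n\mid W^k_i)-r\sqrt n\ge(1-\eps)^2rn-r\sqrt n .
\]
Since $n$ is arbitrarily large, \eqref{power} follows.

\textbf{Third step. From $A^r$ to $A^2$.} Now let $d>\hd A^2$, with corresponding families of squares $\mathcal C_n$. For $p\in(A\cap[0,1])^r$, put $f_p(y)=\sum_{i=1}^rp_iy^{i-1}$ and
\[
Y_n(p)=\Bigl\{y\in A_0:(y,f_p(y))\in\bigcup\mathcal C_n\Bigr\}.
\]
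Let $P_n$ be the set of those $p$ for which $Y_n(p)$ has content at least $cn^{-2}$. Every $p$ belongs to infinitely many $P_n$.

For large $n$ and $p\in P_n$, choose $y_1,\dots,y_r\in Y_n(p)$ in turn, at mutual distances at least $n^{-3/\sigma}$. The excluded neighborhoods have content $O(n^{-3})$, so at each turn there are at least $cn^{-2}2^{\sigma n-1}$ possibilities for $[y_i]_n$. Recording the squares that contain the points $(y_i,f_p(y_i))$, we see that $p$ produces at least $(cn^{-2}2^{\sigma n-1})^r$ elements of $\mathcal C_n^r$.

If $p$ and $p'$ produce the same element, then $f_p-f_{p'}$ is $O(2^{-n})$ at $r$ points that are $n^{-3/\sigma}$-separated. Lagrange interpolation gives $|p-p'|\le n^{O(1)}2^{-n}$. Hence $P_n$ can be covered by $n^{O(1)}2^{r(d-\sigma)n}$ balls of radius $n^{O(1)}2^{-n}$, and so $\hd A^r\le r(d-\sigma)$.

Comparing with \eqref{power}, we get $d\ge(1-\eps)^2+\sigma$. Letting $\eps\to0$, $\sigma\to\hd A$ and $d\to\hd A^2$, and using Tricot's product inequality \cite{Tr}, we obtain
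\[
1+\hd A\le\hd(A\times A)\le\pd A+\hd A .
\]
As $\pd A\le1$, both inequalities are equalities.
\end{proof}

\section{Remarks and a question}\label{sec:remarks}

We close with some consequences of the proofs, and a problem that they leave open.

\begin{rem}
Lemma \ref{powers} is not specific to fields. Let $G$ be a connected Lie group and $0<\beta\le\dim G$. Apply the lemma in a coordinate chart, and consider the subgroup generated by $K$ and a countable dense set. It is a countable union of Lipschitz images of powers of $K$, so it is a dense $\sigma$-compact subgroup of packing dimension $\beta$. By contrast, de Saxc\'e \cite{dS} proved that a simple Lie group has no dense Borel subgroup of Hausdorff dimension strictly between $0$ and $\dim G$.
\end{rem}

\begin{rem}
The generators in Theorem \ref{pack} cannot be symmetric Cantor sets like those used in \cite{GS} when $0<\beta<1$. Indeed, suppose that a compact set $K\subset\rr$ has $\pd K>0$ and is covered by finitely many translates of any of its portions. Choose $S$ along which $\log N_n(K)/n$ tends to $\ubd K$. The argument for \eqref{category} gives $\lpd^SK>0$. By Theorem \ref{scales}, the ring generated by $K$ has packing dimension $1$.
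\end{rem}

\begin{rem}
If $\hd A=\alpha>0$, then $A\times A$ meets each line $y=ax+b$ with $a,b\in A$ in a set of dimension at least $\alpha$. This is the well-known link with Furstenberg sets, compare \cite{KT,W1}. The main theorem of \cite{RW} then gives $\hd(A\times A)\ge\min\{3\alpha,1+\alpha\}$. The new range in Theorem \ref{general} is therefore $\alpha<1/2$.
\end{rem}

The fields of Theorem \ref{pack} satisfy $\pd F^k=\beta$ for all $k$, whereas the hypothesis of Theorem \ref{scales} forces $\pd A^k$ to grow linearly in $k$. We do not know whether linear growth alone is enough.

{\bf Open question.} Let $A$ be an analytic subring of $\rr$ with $\pd A<1$. Must $\pd A^k=o(k)$? What is the fastest possible growth of $\pd A^k$?

\begin{thebibliography}{99}

\bibitem{Bo} J. Bourgain, On the Erd\H{o}s--Volkmann and Katz--Tao ring conjectures, \emph{Geom. Funct. Anal.} 13 (2003), 334--365.

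\bibitem{EM} G. A. Edgar and C. Miller, Borel subrings of the reals, \emph{Proc. Amer. Math. Soc.} 131 (2003), 1121--1129.

\bibitem{EK} M. Elekes and T. Keleti, Borel sets which are null or non-$\sigma$-finite for every translation invariant measure, \emph{Adv. Math.} 201 (2006), 102--115.

\bibitem{EV} P. Erd\H{o}s and B. Volkmann, Additive Gruppen mit vorgegebener Hausdorffscher Dimension, \emph{J. Reine Angew. Math.} 221 (1966), 203--208.

\bibitem{Fal} K. Falconer, \emph{Fractal geometry: mathematical foundations and applications}, Wiley, 1990.

\bibitem{GS} I. Garcia and P. Shmerkin, On packing measures and a theorem of Besicovitch, arXiv:1205.6224.

\bibitem{Ha} H. Haase, Non-$\sigma$-finite sets for packing measure, \emph{Mathematika} 33 (1986), 129--136.

\bibitem{JP} H. Joyce and D. Preiss, On the existence of subsets of finite positive packing measure, \emph{Mathematika} 42 (1995), 15--24.

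\bibitem{KT} N. H. Katz and T. Tao, Some connections between Falconer's distance set conjecture and sets of Furstenburg type, \emph{New York J. Math.} 7 (2001), 149--187.

\bibitem{Ma} R. D. Mauldin, Subfields of $\rr$ with arbitrary Hausdorff dimension, \emph{Math. Proc. Cambridge Philos. Soc.} 161 (2016), 157--165.

\bibitem{RW} K. Ren and H. Wang, Furstenberg sets estimate in the plane, arXiv:2308.08819.

\bibitem{dS} N. de Saxc\'e, Borelian subgroups of simple Lie groups, \emph{Duke Math. J.} 166 (2017), 573--604.

\bibitem{SS} J. Schmeling and P. Shmerkin, On the dimension of iterated sumsets, in \emph{Recent developments in fractals and related fields}, Birkh\"auser, 2010, 55--72.

\bibitem{TV} T. Tao and V. Vu, \emph{Additive combinatorics}, Cambridge University Press, 2006.

\bibitem{Tr} C. Tricot, Two definitions of fractional dimension, \emph{Math. Proc. Cambridge Philos. Soc.} 91 (1982), 57--74.

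\bibitem{W1} Y. Wang, A zero-one law for subrings of the reals closed under binary interleaving, arXiv:2608.18955.

\bibitem{W2} Y. Wang, Coanalytic subfields and bases of prescribed dimension, arXiv:2610.09707.

\end{thebibliography}

\end{document}
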